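\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\small

\title{\bf Extremal values of the expected half-space depth\\ of log-concave probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Let $\varphi_\mu$ be Tukey's half-space depth of a log-concave probability measure $\mu$ on $\R^n$. We prove that
$$2^{-n-1}\ls\int_{\R^n}\varphi_\mu(x)\,d\mu(x)\ls (3/4)^{n/2}.$$
The lower bound is optimal in every dimension, and for $n\gr3$ it is attained only by uniform measures on ellipsoids.
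In the upper bound, $3$ cannot be replaced by a number smaller than $e$. We deduce this bound from an entropy power
inequality for martingales and the recently announced sharp form of the slicing theorem. A second argument gives
exponential decay with no use of slicing. We also find the optimal uniform lower threshold for the expected measure
of random polytopes, and we disprove the sharp threshold conjecture for convex bodies.
\end{abstract}

\section{Introduction}

Tukey's half-space depth of a point $x$ with respect to a probability measure $\mu$ on $\R^n$ is
$$\varphi_\mu(x)=\inf\{\mu(H):H\hbox{ is a closed half-space and }x\in H\}.$$
The notion comes from multivariate statistics; its history and its relation to floating bodies are described in \cite{NSW}.
The first part of this article is about the largest and the smallest value of
$$\E_\mu(\varphi_\mu):=\int_{\R^n}\varphi_\mu(x)\,d\mu(x)$$
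when $\mu$ is log-concave, by which we always mean that $\mu$ has a log-concave density.
It was asked in \cite{MO} whether this quantity decays exponentially in $n$, uniformly in $\mu$.
Brazitikos, Giannopoulos and Pafis \cite{BGP} proved that, for large $n$,
\begin{equation}\label{eq:BGP}e^{-c_1n}\ls\E_\mu(\varphi_\mu)\ls e^{-c_2n/L_\mu^2},\end{equation}
where $L_\mu$ is the isotropic constant. Klartag and Lehec \cite{KL} have since solved the slicing problem, showing that
$L_\mu$ is bounded. So the answer is affirmative, and what remains is to find the rates. We know of no general estimate
better than \eqref{eq:BGP}, in which $c_1,c_2$ are unspecified. For products of even log-concave measures on the line,
Brazitikos and Chasapis \cite{BC} obtained the sharp base $0.787\ldots$ in the upper bound; it corresponds to the
two-sided exponential distribution.

Our upper bound is expressed through the entropic form of the slicing constant,
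\begin{equation}\label{eq:kappa}\kappa_n=\inf_\rho\frac{e^{2h(\rho)/n}}{2\pi e\,[\det\Cov(\rho)]^{1/n}},\end{equation}
where $h$ is the entropy and $\rho$ runs over the log-concave probability measures on $\R^n$. The theorem of \cite{KL}
says that $\inf_n\kappa_n>0$. A recent preprint of OpenAI \cite[Theorem~1.2]{OAI} establishes the sharp inequality
$h(\rho)\gr n+\frac12\ln\det\Cov(\rho)$ for all such $\rho$, that is,
\begin{equation}\label{eq:sharp}\kappa_n=\frac{e}{2\pi}.\end{equation}
For $k\gr0$ we set
\begin{equation}\label{eq:beta}\beta(k)=u_k\sqrt{2-u_k},\qquad\hbox{where}\quad u_k=\frac{4}{3+\sqrt{1+8k}}.\end{equation}
The function $\beta$ is continuous and strictly decreasing, and $\beta(0)=1$.

\begin{theorem}\label{th:upper}
Every log-concave probability measure $\mu$ on $\R^n$, $n\gr1$, satisfies $\E_\mu(\varphi_\mu)\ls\beta(\kappa_n)^n$.
Hence, by \eqref{eq:sharp},
$$\E_\mu(\varphi_\mu)\ls 0.8634^n<(3/4)^{n/2}.$$
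On the other hand, for every $n$ there is a log-concave probability measure $\mu$ on $\R^n$ with
$\E_\mu(\varphi_\mu)\gr e^{-C\sqrt n}(e/4)^{n/2}$, where $C$ is an absolute constant.
\end{theorem}

Thus the optimal base lies between $\sqrt e/2=0.8243\ldots$ and $0.8634$, and in particular it exceeds the one for even
product measures. We conjecture that it equals $\sqrt e/2$, but we have not been able to close this gap.
The preprint \cite{OAI} is used only to substitute a value for $\kappa_n$. The much shorter argument of Kipp and
Milman \cite{KM} gives $h(\rho)\gr0.7238\,n+\frac12\ln\det\Cov(\rho)$, and with this input Theorem~\ref{th:upper} yields $0.95^n$.

As in \cite{BGP}, the upper bound is the diagonal case of an estimate for two measures, which holds for the Cram\'er
transform $\Lambda_\mu^*$. Here no position is imposed on the measures.

\begin{theorem}\label{th:two}
Let $\mu,\nu$ be log-concave probability measures on $\R^n$ and set $r=e^{(h(\nu)-h(\mu))/n}$. Then
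$$\E_\nu(\varphi_\mu)\ls\int_{\R^n}e^{-\Lambda_\mu^*(x)}d\nu(x)\ls\beta(\kappa_nr^2)^n.$$
\end{theorem}

If $\mu$ and $\nu$ are isotropic then $r^2\gr\kappa_n$, because $h(\mu)\ls\frac n2\ln(2\pi e)$, and \eqref{eq:sharp}
gives $\E_\nu(\varphi_\mu)\ls0.927^n$. The proof is given in Section~\ref{sec:upper}. We express the integral through the
entropies of a pair $(X,Y)$ with $\E(Y|X)=X$, and we prove an entropy power inequality for such pairs.
In the same section we show that the question of \cite{MO} can be answered without the slicing theorem.
The next bound is numerically weaker, but its proof rests only on the inequalities of Pr\'ekopa--Leindler and Jensen.

\begin{theorem}\label{th:elementary}
Let $c_0=\sqrt{27/32}$. Every log-concave probability measure $\mu$ on $\R^n$ satisfies
$$\E_\mu(\varphi_\mu)\ls\left(\frac{4c_0}{(1+c_0)^2}\right)^n\ls0.9982^n.$$
\end{theorem}

In Section~\ref{sec:lower} we solve the minimization problem completely.

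\begin{theorem}\label{th:lower}
Every log-concave probability measure $\mu$ on $\R^n$ satisfies
$$\E_\mu(\varphi_\mu)\gr2^{-n-1}.$$
For $n=1$ equality always holds. For $n=2$ it holds if and only if $\mu$ is uniform on a convex body with a center of
symmetry. For $n\gr3$ it holds if and only if $\mu$ is uniform on an ellipsoid.
\end{theorem}

For the uniform measure on a convex body $K$, the inequality follows from two classical observations. A half-space
containing $x$ contains at least half of the Macbeath region $K\cap(2x-K)$ (see \cite{BL}), and the average volume of
this region is $2^{-n}|K|$ (Stein \cite{Stein}). For a general density we argue on each line separately, using a sharp
one-dimensional inequality.

\smallskip

The second part of the article concerns the convex hull $K_N$ of $N$ independent random points with distribution $\mu$.
It was shown in \cite{BGP} that, uniformly over log-concave $\mu$, the expectation $\E[\mu(K_N)]$ tends to $0$ if
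$N\ls\exp(cn/\sup_\mu L_\mu^2)$ and to $1$ if $\ln N/(n\ln n)^2\to\infty$. The estimates of Giannopoulos and
Tziotziou \cite{GT} and Pafis \cite{Pafis} for the Cram\'er transform reduce the second condition to $N\gr\exp(Cn\ln n)$.
We obtain an explicit form of the first condition and the optimal constant in the second.

\begin{theorem}\label{th:uniform}
{\rm (i)} For every log-concave probability measure $\mu$ on $\R^n$ we have $\E[\mu(K_N)]\ls N\beta(\kappa_n)^n$.
By \eqref{eq:sharp}, this tends to $0$ if $N\ls1.15^n$.

{\rm (ii)} For every $\varepsilon>0$,
$$\inf_\mu\ \inf\Big\{\E[\mu(K_N)]:N\gr\exp\big((\tfrac12+\varepsilon)n\ln n\big)\Big\}\longrightarrow1$$
as $n\to\infty$, where $\mu$ runs over the log-concave probability measures on $\R^n$.
\end{theorem}

The Euclidean ball shows that $\frac12$ cannot be lowered \cite{BCGTT}.

It was also suggested in \cite{BGP} (see further \cite{BGP2}) that uniform measures on convex bodies always have a sharp
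threshold at $T_\mu=\E_\mu(\Lambda_\mu^*)$. This means that for each $\delta\in(0,\frac12)$ there should exist
$\varepsilon_n\to0$ such that, for large $n$,
\begin{equation}\label{eq:conj}
\E[\mu(K_N)]\ls\delta\ \hbox{ if }\ln N\ls(1-\varepsilon_n)T_\mu,\qquad
\E[\mu(K_N)]\gr1-\delta\ \hbox{ if }\ln N\gr(1+\varepsilon_n)T_\mu.
\end{equation}
Pafis \cite{Pafis} proved that there is a sharp threshold whenever $T_\mu/n\to\infty$. In general there is none.

\begin{theorem}\label{th:counter}
Let $m=n-1$ and let $\mu$ be the uniform measure on the convex body
$$D_n=\{(x,y)\in[-1,1]^m\times\R:\ |x|^2/m\ls y\ls2\}.$$
If $A\gr1$ is fixed and $N=\lceil e^{An}\rceil$, then
$$\tfrac35\ls\liminf_{n\to\infty}\E[\mu(K_N)]\ls\limsup_{n\to\infty}\E[\mu(K_N)]\ls1-\tfrac3{25}e^{-2A}.$$
\end{theorem}

Taking $A=1$ and $A=2$ we see that \eqref{eq:conj} fails for $\delta<\frac3{25}e^{-4}$, and that it still fails if
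$T_\mu$ is replaced by any other number. The last two theorems are proved in Section~\ref{sec:polytopes}.

\section{Notation and background information}\label{sec:background}

Both the Euclidean norm and volume are denoted by $|\cdot|$, and $d\theta$ is the surface measure on $S^{n-1}$.
The uniform probability measure on a convex body $K$ is $\mu_K$. The density of a log-concave probability measure
$\mu$ is written as $f_\mu=e^{-V_\mu}$, with $V_\mu$ convex and lower semicontinuous. Standard facts about such measures
can be found in \cite{BGVV}. Among them is Gr\"unbaum's lemma: a half-space that contains the barycenter has measure
at least $1/e$.

\smallskip

\noindent{\bf 2.1. Entropy.} A measure or a random vector $X$ with density $f$ has entropy $h(X)=-\int f\ln f$.
If $h(X)$ and $\E W(X)$ are finite, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}h(X)\ls\E W(X)+\ln\int e^{-W},\end{equation}
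with equality when $f$ is proportional to $e^{-W}$. If $\mu$ is log-concave, then
\begin{equation}\label{eq:power}\ln\int e^{-sV_\mu}\ls-n\ln s+(s-1)(n-h(\mu)),\qquad s>0.\end{equation}
Indeed, as observed in \cite{FMW}, the convexity of $(s,x)\mapsto sV_\mu(x/s)$ and Pr\'ekopa's theorem show that
$s\mapsto\ln(s^n\int e^{-sV_\mu})$ is concave. At $s=1$ this function vanishes and has derivative $n-h(\mu)$.

We also need the reverse logarithmic Sobolev inequality of Artstein-Avidan, Klartag, Sch\"utt and Werner \cite{AKSW},
in the general form proved in \cite{CFGLSW}. If $\psi:\R^n\to\R\cup\{+\infty\}$ is convex and $X$ has density $e^{-\psi}$, then
\begin{equation}\label{eq:rls}\E\ln\det\nabla^2\psi(X)\ls n\ln(2\pi e)-2h(X).\end{equation}

\smallskip

\noindent{\bf 2.2. The Cram\'er transform.} Let $\Lambda_\mu(\xi)=\ln\int e^{\langle\xi,y\rangle}d\mu(y)$ and
$\Lambda_\mu^*(x)=\sup_\xi\{\langle\xi,x\rangle-\Lambda_\mu(\xi)\}$. Markov's inequality gives
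$\varphi_\mu\ls e^{-\Lambda_\mu^*}$, and hence
$$\E_\nu(\varphi_\mu)\ls J(\mu,\nu):=\int e^{-\Lambda_\mu^*}d\nu.$$
Let $W$ be a bounded convex function on a convex body $K$. We write $\Phi_W$ for the Legendre transform of
$\xi\mapsto\ln\int_Ke^{\langle\xi,y\rangle-W(y)}dy$. It is bounded below, smooth on ${\rm int}(K)$ and infinite elsewhere.
For each $x\in{\rm int}(K)$ there is exactly one probability measure $\mu_{W,x}$ on $K$ that has barycenter $x$ and
density proportional to $e^{\langle\xi,y\rangle-W(y)}$ for some $\xi$. It is log-concave, and
\begin{equation}\label{eq:hessian}\nabla^2\Phi_W(x)=\Cov(\mu_{W,x})^{-1}.\end{equation}
Proofs of these standard facts can be found in \cite{GP}. Applying \eqref{eq:gibbs} to $W-\langle\xi,\cdot\rangle$ we get
\begin{equation}\label{eq:variational}\Phi_W(x)\ls\int W\,d\rho-h(\rho)\end{equation}
for every absolutely continuous probability measure $\rho$ on $K$ with barycenter $x$, with equality for $\rho=\mu_{W,x}$.

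\smallskip

\noindent{\bf 2.3. Truncation.} We call a log-concave measure $\mu$ {\em truncated} if its support is a convex body on
which $V_\mu$ is bounded. In this case $\Lambda_\mu^*=\Phi_{V_\mu}$. For general $\mu$ and large $j$, let $\mu_j$ be the
truncated measure obtained by conditioning $\mu$ on $C_j=\{V_\mu\ls j\}$. Then
\begin{equation}\label{eq:approx}h(\mu_j)\to h(\mu)\qquad\hbox{and}\qquad J(\mu_j,\nu)\to J(\mu,\nu)\end{equation}
for every log-concave $\nu$. The first claim follows by dominated convergence. For the second, let $x$ be interior to
the support of $\mu$. The continuous functions $\xi\mapsto\int_{C_j}e^{\langle\xi,y-x\rangle}d\mu(y)$ increase with $j$
and have compact sublevel sets once $x\in{\rm int}(C_j)$. So their minima $\mu(C_j)e^{-\Lambda_{\mu_j}^*(x)}$ increase
to the infimum $e^{-\Lambda_\mu^*(x)}$ of their limit. Outside the support these quantities vanish, and monotone
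convergence applies.

\section{Upper bound for the expected depth}\label{sec:upper}

\subsection{An entropy power inequality for martingales}

By a {\em martingale pair} in a convex body $K$ we mean a pair $(X,Y)$ with the following properties. The vector $X$ has
a density on ${\rm int}(K)$; given $X=x$, the vector $Y$ has an absolutely continuous law $\rho_x$ on $K$ with
barycenter $x$; and both $h(X)$ and $h(Y|X)=\E\,h(\rho_X)$ are finite.

\begin{proposition}\label{prop:epi}
If $(X,Y)$ is a martingale pair in $K$ and $W$ is a bounded convex function on $K$, then
$$\kappa_ne^{2h(X)/n}+e^{2h(Y|X)/n}\ls\exp\left(\frac2n\Big[\E W(Y)+\ln\int_Ke^{-W}\Big]\right).$$
\end{proposition}

The proof applies \eqref{eq:kappa} to the measures in \eqref{eq:hessian}. The idea of relating the Hessian of the
logarithmic Laplace transform to the isotropic constants of the tilted measures is due to Klartag \cite{Klartag}.

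\begin{proof}
We add a constant to $W$ so that $\int_Ke^{-W}=1$. To every martingale pair in $K$ we attach the numbers
$$A=h(X)-h(Y|X),\qquad D=\E W(Y)-h(Y|X).$$
By \eqref{eq:gibbs} we have $D\gr0$. We must show that $1+\kappa_ne^{2A/n}\ls e^{2D/n}$.

For $q>1$ let $U(q)$ be the supremum of $A-qD$ over all martingale pairs in $K$. Put $W_q=\frac q{q-1}W$ and
$\Phi=\Phi_{W_q}$. From \eqref{eq:variational} and \eqref{eq:gibbs},
$$A-qD=h(X)-(q-1)\big[\E W_q(Y)-h(Y|X)\big]\ls h(X)-(q-1)\E\Phi(X)\ls\ln\int_Ke^{-(q-1)\Phi}.$$
Both inequalities are equalities for the pair $(X_q,Y_q)$ in which $X_q$ has density proportional to $e^{-(q-1)\Phi}$
and $\rho_x=\mu_{W_q,x}$. The entropies of this pair are finite, because $W$ and $\Phi e^{-(q-1)\Phi}$ are bounded.
Let $A_q,D_q$ be the corresponding numbers. The function $U$ is finite, convex and non-increasing. Since
$U(t)\gr A_q-tD_q$ with equality at $t=q$, we have $U'(q)=-D_q$ wherever $U$ is differentiable. At these points
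\begin{equation}\label{eq:ode}\left(\frac{U(q)}q\right)'=-\frac{A_q}{q^2}.\end{equation}

Next we estimate $A_q$. By \eqref{eq:hessian} and \eqref{eq:kappa},
$$\ln\det\nabla^2\Phi(x)\gr n\ln(2\pi e\kappa_n)-2h(\mu_{W_q,x}).$$
We insert this in \eqref{eq:rls}, applied to $X_q$, and get
$$n\ln(q-1)+n\ln(2\pi e\kappa_n)-2h(Y_q|X_q)\ls n\ln(2\pi e)-2h(X_q).$$
In other words, $A_q\ls-\frac n2\ln(\kappa_n(q-1))$. The function $U$ is locally Lipschitz and
$\limsup_{t\to\infty}U(t)/t\ls0$, so integration of \eqref{eq:ode} gives, for every pair and every $q>1$,
$$\frac Aq-D\ls\frac{U(q)}q\ls-\frac n2\int_q^\infty\frac{\ln(\kappa_n(t-1))}{t^2}\,dt
=-\frac n2\left[\frac{\ln(\kappa_n(q-1))}q+\ln\frac q{q-1}\right].$$
Choose $q$ so that $\kappa_n(q-1)=e^{-2A/n}$. The term $A/q$ cancels, and we are left with
$D\gr\frac n2\ln\frac q{q-1}=\frac n2\ln(1+\kappa_ne^{2A/n})$.
\end{proof}

\subsection{The estimate for two measures}\label{sub:two}

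Let $\mu,\nu$ be log-concave, with $\mu$ truncated and $J=J(\mu,\nu)>0$. Write $V=V_\mu$ and let $K$ be the support
of $\mu$. A common dilation of the two measures changes neither $J$ nor $r=e^{(h(\nu)-h(\mu))/n}$, so we assume that
$h(\mu)=n$ and $h(\nu)=n+n\ln r$. Then \eqref{eq:power} becomes
\begin{equation}\label{eq:normalized}\int e^{-sV}\ls s^{-n},\qquad\int e^{-sV_\nu}\ls s^{-n}r^{-(s-1)n}.\end{equation}
Let $X$ have density $e^{-\Lambda_\mu^*}f_\nu/J$ and, given $X=x$, let $Y$ have law $\mu_{V,x}$. The functions $V$,
$\Lambda_\mu^*e^{-\Lambda_\mu^*}$ and $f_\nu\ln f_\nu$ are bounded on $K$, so $(X,Y)$ is a martingale pair in $K$. We set
\begin{equation}\label{eq:uvb}u=\frac1r\,e^{h(X)/n-1},\qquad v=e^{h(Y|X)/n-1},\qquad b=\frac1n\E V(Y).\end{equation}

\begin{lemma}\label{lem:reduction}
We have $v\ls b$ and $J^{1/n}\ls4uv/(u+b)^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:gibbs} and \eqref{eq:normalized}, for every $s>0$,
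$$1+\ln v\ls sb-\ln s,\qquad 1+\ln(ru)\ls\frac sn\E V_\nu(X)-\ln s-(s-1)\ln r.$$
The choice $s=1/v$ in the first inequality gives $v\ls b$. The choice $s=1/u$ in the second gives
$\frac1n\E V_\nu(X)\gr u+\ln r$. From the form of the density of $X$ and the equality case of \eqref{eq:variational},
$$\ln J=h(X)-\E V_\nu(X)-\E\Lambda_\mu^*(X)=h(X)-\E V_\nu(X)+h(Y|X)-nb.$$
Therefore $J^{1/n}\ls uv\,e^{2-u-b}$. Finally, $e^{2-t}\ls4/t^2$ for all $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:two}$]
By \eqref{eq:approx} and the continuity of $\beta$ we may work in the setting above. Put $k=\kappa_nr^2$ and
$w=\sqrt{ku^2+v^2}$. Proposition~\ref{prop:epi} with $W=sV$, together with \eqref{eq:normalized}, gives $ew\ls e^{sb}/s$.
Taking $s=1/w$ we get $w\ls b$. By Lemma~\ref{lem:reduction},
$$J^{1/n}\ls\frac{4uv}{(u+w)^2}.$$
The right-hand side is homogeneous of degree zero in $(u,v)$, so in estimating it we may assume that $u+w=2$.
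Its square is then
$$g(u)=u^2\big((2-u)^2-ku^2\big),\qquad 0<u<2.$$
We have $g'(u)=4u\,(2-3u+(1-k)u^2)$, which is positive on $(0,u_k)$ and negative on $(u_k,2)$.
Since $(1-k)u_k^2=3u_k-2$, the maximum of $g$ is $u_k^2(2-u_k)=\beta(k)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:upper}$]
The upper bound is Theorem~\ref{th:two} with $\nu=\mu$. For $k=e/(2\pi)$ we have $u_k=0.78245\ldots$ and
$\beta(k)^2=0.74542\ldots<0.8634^2$.

For the example, let $E=(E_1,\ldots,E_n)$ have independent standard exponential coordinates, let $\eta$ be its law,
and put $\one=(1,\ldots,1)$. We first bound $\varphi_\eta$ from below by the usual change of measure. Let
$x\in(0,\infty)^n$ and let $H$ be a half-space containing $x$. Rescaling the coordinates, we get
$$\eta(H)=\E\big[1_H(x_1E_1,\ldots,x_nE_n)\,e^R\big]\prod_{i=1}^nx_ie^{1-x_i},\qquad R=\sum_{i=1}^n(1-x_i)(E_i-1).$$
The indicator equals $1$ with probability at least $1/e$, by Gr\"unbaum's lemma. By Chebyshev's inequality,
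$R<-2|x-\one|$ with probability at most $1/4$. Hence
\begin{equation}\label{eq:exp-depth}\varphi_\eta(x)\gr\frac1{10}\,e^{-2|x-\one|}\prod_{i=1}^nx_ie^{1-x_i}.\end{equation}
For $s\in[0,1]$ set
$$m(s)=\int_0^\infty(t+s)e^{1-s-2t}dt=\frac{1+2s}4\,e^{1-s}.$$
Let $Z$ have independent coordinates with density $(t+s)e^{1-s-2t}/m(s)$ on $(0,\infty)$. This density is a mixture
of $2e^{-2t}$ and $4te^{-2t}$, so $\E(Z_i+s-1)^2\ls\E Z_i^2+1\ls4$. By \eqref{eq:exp-depth} and Jensen's inequality,
$$\E\,\varphi_\eta(E+s\one)\gr\frac{m(s)^n}{10}\,\E\,e^{-2|Z+(s-1)\one|}\gr\frac{m(s)^n}{10}\,e^{-4\sqrt n}.$$
Now let $\mu$ be the law of $E-T\one$, where $T$ is uniform on $[0,1]$ and independent of $E$. This measure is
log-concave. Since $\mu(H)=\int_0^1\eta(H+t\one)\,dt$, we have $\varphi_\mu(z)\gr\int_0^1\varphi_\eta(z+t\one)\,dt$.
The difference of two independent copies of $T$ has density $1-|s|$ on $[-1,1]$, and therefore
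$$\E_\mu(\varphi_\mu)\gr\frac{e^{-4\sqrt n}}{10}\int_0^1(1-s)m(s)^nds.$$
On $[\frac12,\frac12+\frac1{4n}]$ the integrand is at least $\frac14e^{-1/4}(\sqrt e/2)^n$, and the claim follows.
\end{proof}

\subsection{An argument that avoids the slicing theorem}

We replace Proposition~\ref{prop:epi} by a lower bound for the symmetric part of a log-concave function. The second
half of the next proof is in the spirit of the entropy argument of Huang, Slomka, Tkocz and Vritsiou \cite{HSTV}.

\begin{lemma}\label{lem:triple}
Let $F$ be an integrable log-concave function on $\R^n$, and let $Z$ be a log-concave random vector with $\E Z=0$ and
$\E|\ln F(Z)|<\infty$. Then
$$\left(\int\big(F(y)F(-y)\big)^{3/4}dy\right)^2\gr\Big(\frac89\Big)^n(F*F*F)(0)\gr\Big(\frac8{27}\Big)^ne^{2h(Z)+3\E\ln F(Z)}.$$
\end{lemma}

\begin{proof}
Put $P(y)=(F(y)F(-y))^{3/4}$ and $G_x(y)=F(x-y)F(2y)F(-x-y)$. A linear change of variables gives
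$(F*F*F)(0)=2^n\iint G_x(y)\,dy\,dx$. Given $x,y,y'$, set $z=\frac12(y-y')$ and $a_\pm=\frac23(x\pm2z)$. Then
\begin{align*}
a_+&=\tfrac23(x-y')+\tfrac13(2y),& -a_+&=\tfrac23(-x-y)+\tfrac13(2y'),\\
a_-&=\tfrac23(x-y)+\tfrac13(2y'),& -a_-&=\tfrac23(-x-y')+\tfrac13(2y).
\end{align*}
Log-concavity at these four points gives $P(a_+)P(a_-)\gr\sqrt{G_x(y)G_x(y')}$. For fixed $x$, the Pr\'ekopa--Leindler
inequality for $G_x$ and its reflection now shows that $\int P(a_+)P(a_-)\,dz\gr\int G_x$. We integrate over $x$.
The map $(x,z)\mapsto(a_+,a_-)$ has Jacobian $(16/9)^n$ in absolute value, and the first inequality follows.

Let $S=Z_1+Z_2+Z_3$ be the sum of three independent copies of $Z$. We apply Jensen's inequality to the concave function
$\ln(F*F*F)$, and then \eqref{eq:gibbs} to the law of $(Z_1,Z_2)$ given $S$:
$$\ln(F*F*F)(0)\gr\E\ln(F*F*F)(S)\gr h(Z_1,Z_2|S)+3\E\ln F(Z).$$
Here $h(Z_1,Z_2|S)=3h(Z)-h(S)$. If $e^{-\psi}$ is the density of $Z$, then \eqref{eq:gibbs} and convexity give
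$h(S/3)\ls\E\psi(S/3)\ls h(Z)$. So $h(S)\ls h(Z)+n\ln3$, which proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:elementary}$]
Consider the setting of Section~\ref{sub:two} and assume that $r>c_0$. Let $t>0$ and $x\in{\rm int}(K)$. We apply
Lemma~\ref{lem:triple} with $F(y)=\exp(-\frac43tV(x+y))$ and with $x+Z$ distributed according to $\mu_{V,x}$:
$$\exp\Big(h(\mu_{V,x})-2t\int V\,d\mu_{V,x}\Big)\ls\Big(\frac{27}8\Big)^{n/2}\int e^{-tV(x+y)-tV(x-y)}dy.$$
By \eqref{eq:normalized}, the integral of the right-hand side over $x$ is at most
$(27/8)^{n/2}2^{-n}t^{-2n}=(c_0/t^2)^n$. By \eqref{eq:gibbs}, the integral of the left-hand side is at least
$\exp(h(X)+h(Y|X)-2tnb)$. In the notation \eqref{eq:uvb} this says that $ruv\,e^{2-2tb}\ls c_0/t^2$.
With $t=1/b$ and $c=c_0/r<1$ we get $uv\ls cb^2$. Lemma~\ref{lem:reduction} also gives $uv\ls ub$, and so
$$J^{1/n}\ls\frac{4\min\{u/b,c\}}{(1+u/b)^2}\ls\frac{4c}{(1+c)^2}.$$
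We apply this to the pairs $(\mu_j,\mu)$, for which $r\to1$, and use \eqref{eq:approx}.
\end{proof}

\begin{remark}\rm
If $K$ is a convex body with barycenter at the origin, Lemma~\ref{lem:triple} with $F=1_K$ and $Z$ uniform on $K$ gives
$|K\cap(-K)|\gr(8/27)^{n/2}|K|\gr0.544^n|K|$. The classical bound of Milman and Pajor \cite{MP} is $2^{-n}|K|$, and its
exponential improvement in \cite{CHMT} depends on the slicing theorem.
\end{remark}

\section{Lower bound for the expected depth}\label{sec:lower}

On the line we have $\varphi_\mu=\min\{F,1-F\}$, where $F$ is the distribution function of $\mu$, and so
$\E_\mu(\varphi_\mu)=1/4$. In the rest of this section $n\gr2$.

\subsection{A one-dimensional inequality}

\begin{lemma}\label{lem:line}
Let $g$ be a log-concave function on $\R$ with $0<\int g<\infty$, and define
$$I(a,b)=\iint_{a<s<t<b}g(s)g(t)(t-s)^{n-1}ds\,dt.$$
Then $I(-\infty,m)+I(m,\infty)\gr2^{-n}I(-\infty,\infty)$ for every $m\in\R$. The inequality is strict unless $g$ is
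constant in the interior of its support.
\end{lemma}

\begin{proof}
Let $\Omega$ be the interior of the support; there $g$ is positive and continuous. If $m\notin\Omega$ the strict
inequality is obvious, so let $m\in\Omega$. Put $p=n-1\gr1$. For $a<b$ in $\Omega$ set $\ell=b-a$ and
$$P=\int_a^bg(t)(t-a)^pdt,\qquad Q=\int_a^bg(t)(b-t)^pdt,\qquad G=\frac{PQ}{\ell^p}.$$
Then $\partial_aI=-g(a)P$, $\partial_bI=g(b)Q$ and $-\partial_a\partial_bI=g(a)g(b)\ell^p$. We claim that
\begin{equation}\label{eq:GI}G(a,b)\gr\frac{n+1}n\,I(a,b),\quad\hbox{with strict inequality if }g(a)\ne g(b).\end{equation}
We have $\partial_bG=g(b)Q+PS$, where
$$S=\partial_b(Q\ell^{-p})=p\ell^{-p-1}\int_a^bg(t)(b-t)^{p-1}(t-a)\,dt.$$
Differentiating in $a$ and then rescaling the integrals to $[0,1]$, we find
\begin{align*}
P&=\ell^{p+1}\int_0^1g(a+\sigma\ell)\sigma^pd\sigma,&-\partial_aP&=p\ell^p\int_0^1g(a+\sigma\ell)\sigma^{p-1}d\sigma,\\
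S&=p\int_0^1g(b-\tau\ell)\tau^{p-1}(1-\tau)\,d\tau,&-\partial_aS&=\frac p\ell\int_0^1g(b-\tau\ell)\tau^{p-1}\big[1-(p+1)(1-\tau)\big]d\tau.
\end{align*}
It follows that
$$-\partial_a\partial_bG=\ell^p\left[g(a)g(b)+\int_0^1\!\!\int_0^1g(a+\sigma\ell)g(b-\tau\ell)\,w(\sigma,\tau)\,d\sigma\,d\tau\right],$$
where $w(\sigma,\tau)=p(\sigma\tau)^{p-1}[p(1-\sigma)(1-\tau)+\sigma\tau]$. This weight is non-negative and symmetric,
and its integral is $\frac1{(p+1)^2}+\frac p{(p+1)^2}=\frac1n$. With $\lambda=g(b)/g(a)$, log-concavity gives
$$g(a+\sigma\ell)g(b-\tau\ell)\gr g(a)g(b)\lambda^{\sigma-\tau}.$$
By the symmetry of $w$ we may replace $\lambda^{\sigma-\tau}$ in the integral by
$\frac12(\lambda^{\sigma-\tau}+\lambda^{\tau-\sigma})\gr1$. Therefore the continuous function
$-\partial_a\partial_b(G-\frac{n+1}nI)$ is non-negative, and it is positive where $g(a)\ne g(b)$. The functions
$G,I,\partial_bG,\partial_bI$ all tend to $0$ on the diagonal $a=b$, so two integrations give \eqref{eq:GI}.

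Now let $d=I^{1/(n+1)}$. By \eqref{eq:GI},
$$\partial_a\partial_bd=\frac{g(a)g(b)\ell^p}{n+1}\,I^{-\frac n{n+1}-1}\left(\frac n{n+1}G-I\right)\gr0.$$
Since $d$ is continuous and vanishes on the diagonal, for $a<m<b$ we get
$$d(a,m)+d(m,b)-d(a,b)=\int_a^m\!\!\int_m^b\partial_s\partial_td(s,t)\,dt\,ds\gr0.$$
Let $a$ and $b$ tend to the endpoints of $\Omega$. We obtain $d(-\infty,m)+d(m,\infty)\gr d(-\infty,\infty)$.
If $g$ is not constant on $\Omega$, there are $s<m<t$ in $\Omega$ with $g(s)\ne g(t)$, and the inequality is strict.
The lemma follows from $x^{n+1}+y^{n+1}\gr2^{-n}(x+y)^{n+1}$ for $x,y\gr0$.
\end{proof}

\subsection{Log-concave measures}

\begin{proof}[Proof of the inequality in Theorem~$\ref{th:lower}$]
For $x\in\R^n$ and $\theta\in S^{n-1}$ define
$$R(x,\theta)=\int_0^\infty f_\mu(x+t\theta)t^{n-1}dt,\qquad
\psi_\mu(x)=\frac12\int_{S^{n-1}}\min\{R(x,\theta),R(x,-\theta)\}\,d\theta.$$
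For every unit vector $u$, polar coordinates centered at $x$ give
\begin{equation}\label{eq:polar}
\mu(\{y:\langle y-x,u\rangle\gr0\})=\int_{\{\langle\theta,u\rangle>0\}}R(x,\theta)\,d\theta\gr\psi_\mu(x).
\end{equation}
Thus $\varphi_\mu\gr\psi_\mu$. Fix $\theta$ and $y\in\theta^\perp$ such that $g(t)=f_\mu(y+t\theta)$ has positive
integral. The functions
$$R_-(t)=R(y+t\theta,-\theta)=\int_{-\infty}^tg(s)(t-s)^{n-1}ds,\qquad R_+(t)=R(y+t\theta,\theta)=\int_t^\infty g(s)(s-t)^{n-1}ds$$
are continuous. The first is non-decreasing and tends to $0$ at $-\infty$, while the second is non-increasing and tends
to $0$ at $+\infty$. So they agree at some point $m$, and Lemma~\ref{lem:line} gives
\begin{equation}\label{eq:online}\int g\min\{R_-,R_+\}=I(-\infty,m)+I(m,\infty)\gr2^{-n}\int gR_+.\end{equation}
Integrating over $y$ and $\theta$, and using $\int_{S^{n-1}}R(x,\theta)\,d\theta=1$, we conclude that
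$$\E_\mu(\varphi_\mu)\gr\E_\mu(\psi_\mu)\gr2^{-n-1}\int_{\R^n}\int_{S^{n-1}}R(x,\theta)\,d\theta\,d\mu(x)=2^{-n-1}.$$
\end{proof}

\subsection{The cases of equality}

We use Blaschke's characterization of ellipsoids in the form given by James \cite{James}. A norm on $\R^n$, $n\gr3$,
is Euclidean if for every $v\ne0$ there is a hyperplane through the origin all of whose points $y$ satisfy
$\|y+tv\|\gr\|y\|$ for every $t\in\R$.

\begin{proof}[End of the proof of Theorem~$\ref{th:lower}$]
Suppose that $\E_\mu(\varphi_\mu)=2^{-n-1}$. Then \eqref{eq:online} is an equality for almost every line that meets
the interior of the support of $\mu$. By Lemma~\ref{lem:line} and continuity, $f_\mu$ is constant in this interior.
So it is enough to consider $\mu=\mu_K$, where $K$ is a convex body.

Let $\varrho_x$ be the radial function of $K-x$, for $x\in{\rm int}(K)$. Then $R(x,\theta)=\varrho_x(\theta)^n/(n|K|)$
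and $\psi_\mu(x)=|K\cap(2x-K)|/(2|K|)$. By Fubini's theorem $\E_\mu(\psi_\mu)=2^{-n-1}$. The functions $\varphi_\mu$
and $\psi_\mu$ are continuous, so equality holds in the theorem if and only if they coincide on ${\rm int}(K)$.
The infimum that defines $\varphi_\mu(x)$ is attained. Hence, by \eqref{eq:polar}, equality holds if and only if
for each $x\in{\rm int}(K)$ there is a unit vector $u_x$ such that $\varrho_x(\theta)\ls\varrho_x(-\theta)$ whenever
$\langle\theta,u_x\rangle\gr0$. This condition can be written as
\begin{equation}\label{eq:reflect}y\in K,\quad\langle y-x,u_x\rangle\gr0\quad\Longrightarrow\quad2x-y\in K.\end{equation}

Assume \eqref{eq:reflect} and place the barycenter of $K$ at the origin. Then
$$0=(n+1)\int_K\langle y,u_0\rangle\,dy=\int_{\{\langle\theta,u_0\rangle>0\}}
\big(\varrho_0(\theta)^{n+1}-\varrho_0(-\theta)^{n+1}\big)\langle\theta,u_0\rangle\,d\theta.$$
The integrand is non-positive, so it vanishes and $K=-K$. Suppose also that $n\gr3$, and let $\|\cdot\|$ be the norm
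with unit ball $K$. Given $v\ne0$, choose $\epsilon_j\downarrow0$ so that $u_{\epsilon_jv}$ converges to a unit vector $u$.
If $\|y\|=1$ and $\langle y,u\rangle>0$, then \eqref{eq:reflect} gives $\|y-2\epsilon_jv\|\ls\|y\|$ for large $j$.
By convexity, $\|y+tv\|\gr\|y\|$ for all $t\gr0$. By homogeneity and continuity this extends to all $y\in u^\perp$,
and replacing $y$ by $-y$ we get it for $t<0$ too. So $K$ is an ellipsoid.

For the converse, note that if $K=-K$ then \eqref{eq:reflect} is trivial at $x=0$. For the Euclidean ball it holds
with $u_x=x/|x|$, because $|2x-y|^2=|y|^2-4\langle y-x,x\rangle$. Ellipsoids follow by affine invariance.

Finally let $K=-K$ be planar, and assume first that it is strictly convex. Choose coordinates so that $x=(t,0)$ with
$t>0$, and write $K=\{(s,z):|z|\ls z_1,\ -\omega(-z)\ls s\ls\omega(z)\}$ with $\omega$ concave. The chord length
$\omega(z)+\omega(-z)$ is even and concave, exceeds $2t$ at $0$, and vanishes at $\pm z_1$. Let $z_0>0$ be the point
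where it equals $2t$. The arc $\{(\omega(z),z):|z|\ls z_0\}$ lies in $K+2x=2x-K$, and the chord joining its endpoints
has midpoint $x$. One of the two caps that this chord cuts from $K$ is the convex hull of the arc, so \eqref{eq:reflect}
holds. Strict convexity is removed by approximation, since
$|\E_\mu(\varphi_\mu)-\E_{\mu'}(\varphi_{\mu'})|\ls2\sup_B|\mu(B)-\mu'(B)|$.
\end{proof}

\section{Thresholds for the expected measure of random polytopes}\label{sec:polytopes}

If $x\in K_N$, every half-space containing $x$ contains one of the $N$ random points. This gives the standard estimate
(see \cite{DFM,BGP})
\begin{equation}\label{eq:union}{\mathbb P}(x\in K_N)\ls N\varphi_\mu(x).\end{equation}
For a convex body $L\subset\R^n$, let $p(L,M)$ be the expected proportion of $L$ that is covered by the convex hull
of $M$ independent uniform points of $L$. It is non-decreasing in $M$. We need three known results.
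\begin{itemize}
\item[(a)] $p(L,M)\gr p(B_2^n,M)$ for all $L$ and $M>n$, where $B_2^n$ is the Euclidean ball (Groemer \cite{Groemer}).
\item[(b)] If $\varepsilon>0$ is fixed and $M\gr\exp((1+\varepsilon)\frac n2\ln n)$, then $p(B_2^n,M)\to1$ as $n\to\infty$ \cite{BCGTT}.
\item[(c)] If $a>\ln(2\pi)-\gamma-\frac12=0.76\ldots$ is fixed, where $\gamma$ is Euler's constant, and $M\gr e^{an}$,
then $p([-1,1]^n,M)\to1$ as $n\to\infty$ (Dyer, F\"uredi and McDiarmid \cite{DFM}).
\end{itemize}

\begin{proof}[Proof of Theorem~$\ref{th:uniform}$]
Part (i) follows by integrating \eqref{eq:union} and applying Theorem~\ref{th:upper}.

For (ii), consider the convex bodies $L_s=\{f_\mu\gr e^{-s}\|f_\mu\|_\infty\}$, $s>0$, and the weights
$w(s)=e^{-s}\|f_\mu\|_\infty|L_s|$. Since $f_\mu=\|f_\mu\|_\infty\int_0^\infty e^{-s}1_{L_s}ds$, we have
$$\mu=\int_0^\infty w(s)\mu_{L_s}\,ds,\qquad\int_0^\infty sw(s)\,ds=1+h(\mu)+\ln\|f_\mu\|_\infty\ls n+1.$$
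The last inequality is obtained by dividing \eqref{eq:power} by $s$ and letting $s\to\infty$. Considering $s\ls n^2$
and $s>n^2$ separately, we see that
$$\int_{\{w<n^{-3}\}}w(s)\,ds\ls\frac1n+\frac{n+1}{n^2}\ls\frac3n.$$
Now fix $s$ with $w(s)\gr n^{-3}$. The definition of $L_s$ gives $\mu\gr w(s)\mu_{L_s}$, so
$\mu=n^{-3}\mu_{L_s}+(1-n^{-3})\mu'$ for some probability measure $\mu'$. We may therefore generate the sample so that
it contains $B$ independent uniform points of $L_s$, where $B$ is binomial with parameters $N$ and $n^{-3}$.
Put $M=\lceil\exp((1+\varepsilon)\frac n2\ln n)\rceil$. By (a), $\E[\mu_{L_s}(K_N)]\gr{\mathbb P}(B\gr M)\,p(B_2^n,M)$.
Integrating over $s$ we get
$$\E[\mu(K_N)]\gr\Big(1-\frac3n\Big)\,{\mathbb P}(B\gr M)\,p(B_2^n,M).$$
The right-hand side does not depend on $\mu$. It tends to $1$ by (b) and Chebyshev's inequality, because $Nn^{-3}/M\to\infty$.
\end{proof}

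\begin{proof}[Proof of Theorem~$\ref{th:counter}$]
The mean of $|x|^2/m$ over $[-1,1]^m$ is $1/3$, so $|D_n|=\frac53\,2^m$. The box $[-1,1]^m\times[1,2]$ lies in $D_n$
and has measure $3/5$. With probability tending to $1$ it receives at least $N/2\gr e^n/2$ of the random points.
The lower bound now follows from (c).

For the upper bound put $s=e^{-2A}/5$. The layer $S=\{(x,y)\in D_n:y\ls|x|^2/m+s\}$ has measure
$\frac35s=\frac3{25}e^{-2A}$. A point $(x,y)\in S$ belongs to the half-space
$$H=\big\{(x',y'):y'\ls(2\langle x,x'\rangle-|x|^2)/m+s\big\},$$
and every $(x',y')\in D_n\cap H$ satisfies $0\ls y'-|x'|^2/m\ls s-|x'-x|^2/m$. Hence
$$|D_n\cap H|\ls s\,|\sqrt{sm}\,B_2^m|\ls(2\pi es)^{m/2},$$
and so $\varphi_\mu\ls(\pi es/2)^{m/2}=e^{-Am}(\pi e/10)^{m/2}$ on $S$. Since $\pi e<10$, \eqref{eq:union} gives
$$\E[\mu(K_N\cap S)]\ls2e^A(\pi e/10)^{m/2}\longrightarrow0.$$
Therefore $\limsup_{n\to\infty}\E[\mu(K_N)]\ls1-\mu(S)$.
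\end{proof}

\footnotesize
\noindent{\bf Keywords:} half-space depth, log-concave measures, Cram\'er transform, entropy power, ellipsoids, random polytopes.

\smallskip

\noindent{\bf 2020 MSC:} Primary 60D05; Secondary 52A40, 52A23, 62H05, 94A17.

\end{document}
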